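# Algebraic purification and long-range Majorana entanglement in the honeycomb Floquet code, enforced by a hidden cubic symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small systems suggest that weak measurements turn the paired Majorana fermions of the honeycomb Floquet code into a long-range entangled liquid. Here we prove that the fermions delocalize, for the same protocol, with Born-rule outcomes and at arbitrarily large sizes. At measurement strength $t=\pi/8$ the ensemble of trajectories has a cubic symmetry that mixes space and time, and this symmetry forbids localization. The entropy per site after $r\le L/4$ rounds is at least of order $r^{-2}$, and Majorana correlations and entanglement negativity obey power-law lower bounds in the distance. For $\cos 2t<1/6$ we prove exponential purification, exponentially decaying correlations and an area law. The code therefore has a sharp purification transition at a strength between $\pi/8$ and $0.224\pi$.

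---

The Floquet code of Hastings and Haah [1] protects logical qubits by measuring the bond terms of the Kitaev honeycomb model [2] in a periodic order. Projective measurements leave its Majorana fermions bound in nearest-neighbor dimers. Zhu and Trebst [3] weakened the measurements and sampled the resulting Gaussian circuits numerically. At $t=\pi/8$ they found power-law correlations and a negativity consistent with $L\ln L$, and they conjectured a transition between this liquid and an area-law phase. Related evidence comes from Clifford variants of the circuit [4,5] and from replica field theory for monitored fermions [6]. To our knowledge, neither the delocalization nor the transition has been proved for this code.

In this manuscript we prove both. The proof uses the mapping of Gaussian circuits to network models [3,7], and it builds on three earlier observations. The projective code has a cubic spacetime geometry [8]. The directed graph that we encounter is Cardy's three-dimensional L lattice [9], on which classical loops are numerically extended at the symmetric point [10]. And a statistical self-duality protects criticality in a monitored Majorana chain [11]. The new ingredients are an exact cubic symmetry of the Born ensemble of the weakly measured code, and an argument that turns this symmetry into bounds at every length scale.

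*Protocol.*— Take an $L\times L$ honeycomb torus with $3\mid L$ and $N=2L^2$ sites. Its bonds carry the Kekulé three-coloring, and one color is measured in each of $r$ rounds. A check $P$ is measured with the Kraus operators

$$K(s)=\frac{\cos t+s\sin t\;P}{\sqrt2},\qquad s=\pm1,\quad 0<t\le\frac\pi4 . \tag{1}$$

Up to relabeling $s$, these are the operators of Ref. [3]. They are projective at $t=\pi/4$.

*Majorana fermions.*— In Kitaev's representation $P=u_{ab}\,ic_ac_b$, with $a$ and $b$ on sublattices $A$ and $B$. The conserved gauge field $u$ can be absorbed into $s$. As in Ref. [3], we start from the maximally mixed fermion state, condition on the resulting trajectory, and write $[\cdots]$ for the Born average.

The conditional state is Gaussian and is determined by $Q_{ab}=\langle ic_ac_b\rangle$. We measure its mixedness by

$$m(r)=1-\frac2N\sum_{a,b}[Q_{ab}^2].$$

Each singular value $\zeta$ of $Q$ contributes between $(1-\zeta^2)\ln2$ and $\sqrt{1-\zeta^2}\,\ln2$ to the Majorana entropy $S_c$. Hence

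$$L^2\,m\ln2\le[S_c]\le L^2\sqrt m\,\ln 2. \tag{2}$$

We write $\mathcal E$ for the fermionic logarithmic negativity [12] and measure distances in lattice constants.

*Hidden cubic symmetry.*— The Majorana worldlines form a network in $\mathbb Z^3$, with time along $(1,1,1)$. A wave on this network steps along the three axes in cyclic order. It keeps the sign of its previous step with amplitude $\cos2t$ and reverses it with amplitude $\pm\sin2t$. At $t=\pi/8$ the two choices have equal weight, and reflecting any one axis preserves the Born ensemble. All four body diagonals are then equally valid time directions.

This symmetry obstructs localization, in the spirit of the Lieb-Schultz-Mattis theorem [13] and of index and parity arguments for networks [2,14,15]. On a suitable cube face, an odd number of incoming channels lies symmetrically about a mirror line. A majority of them must move left or right, each with probability at least $1/2$. In a localized network, two distant lines would choose independently. They would then sometimes send more channels into the interval between them than it can emit. The Supplemental Material (SM) makes this quantitative and contains all proofs.

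*Majorana liquid.*— Our main result concerns the strength at which Ref. [3] observed the liquid.

**Theorem 1.** Let $t=\pi/8$.

(a) If $L\ge4r$, then $m(r)\ge 6\times10^{-7}\,r^{-2}$.

(b) There is an absolute constant $C$ such that, for every integer $d\ge1$, all $L,r\ge Cd$ and every $b\in B$,

$$\sum_{a:\,|a-b|\ge d}[Q_{ab}^2]\ge \frac{1}{C d^{6}} . \tag{3}$$

(c) Under the same conditions, let one region contain $b$, and let a disjoint region contain all sites at distance at least $d$ from $b$. Their negativity satisfies $[\mathcal E]\ge \ln 2/(2Cd^6)$.

By Eq. (2), an entropy of order at least $(L/r)^2$ survives up to $r=L/4$. The entropy of the physical qubits obeys the same bound, up to a subtraction of $\ln 2$ (SM, Sec. II D). A purification time $L^z$ with $z<1$, which the fits of Ref. [3] suggest at intermediate strength, is thus impossible asymptotically at $t=\pi/8$. Parts (b) and (c) hold at all sufficiently large depths, so they exclude a finite correlation length in the steady state.

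*Purification transition.*— Strong measurements give the opposite behavior.

**Theorem 2.** Let $\lambda=6\cos2t<1$. For all $L$, $r$ and $d\ge2$,

$$m(r)\le\frac{6\lambda^r}{1-\lambda},\qquad \sum_{a:\,|a-b|\ge d}[\,|Q_{ab}|\,]\le\frac{6\lambda^{d/2-1}}{1-\lambda}.$$

The negativity between two halves of the torus satisfies $[\mathcal E]\le C_tL$, with $C_t$ independent of $L$ and $r$.

The two regimes are distinguished by the purification rate

$$\Delta_L(t)=-\lim_{r\to\infty}\frac{\ln m(r)}{r},\qquad \Delta(t)=\limsup_{L\to\infty}\Delta_L(t).$$

**Corollary.** We have $\Delta_L(\pi/8)=O(L^{-1}\ln L)$, and $\Delta(t)\to0$ as $t\to\pi/8$. For $\lambda<1$ we have $\Delta(t)\ge-\ln\lambda>0$. Hence $t_c=\sup\{t:\Delta(t)=0\}$ satisfies

$$\frac\pi8\le t_c\le\frac12\arccos\frac16<0.224\,\pi .$$

*Discussion.*— The delocalization seen in Ref. [3] at $t=\pi/8$ is not a finite-size effect, and the dimerized phase ends at a nonzero measurement strength. The proof needs no small parameter, replica limit or postselection. Theorem 1 also holds for independent random strengths whose distribution is symmetric about $\pi/8$. An example is the projective code with each check skipped with probability $1/2$.

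We do not prove the $L\ln L$ law, or delocalization on an open interval of uniform strengths. The exponent in Theorem 1(a) is the one expected of a scale-invariant network, whereas a diffusive metal should give $m\sim1/r$. The exponent in Eq. (3) is unlikely to be sharp. We also make no claim about the decoding threshold of the logical qubits.

---

# SUPPLEMENTAL MATERIAL

## I. Fermion network

### A. Circuit and scattering matrix

Purify the initial state by pairing each Majorana fermion with a reference fermion assigned to the opposite sublattice. The enlarged correlation matrix $\tilde Q$ starts as a permutation matrix and contains $Q$ as a block.

Put $\kappa=\cos2t$ and $\alpha=\sin2t$. Then $KOK=O(1+s\alpha P)/2$ if $O$ commutes with $P$, and $KOK=\kappa O/2$ if it anticommutes. Outcome $s$ on bond $(a,b)$ therefore has probability $\mathcal N/2$, where $\mathcal N=1+s\alpha\tilde Q_{ab}$. By Wick's theorem, correlations within a sublattice stay zero, and for $a'\ne a$, $b'\ne b$,

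$$\tilde Q'_{ab}=\frac{\tilde Q_{ab}+s\alpha}{\mathcal N},\qquad \tilde Q'_{ab'}=\frac{\kappa\tilde Q_{ab'}}{\mathcal N},\qquad \tilde Q'_{a'b}=\frac{\kappa\tilde Q_{a'b}}{\mathcal N},$$

$$\tilde Q'_{a'b'}=\tilde Q_{a'b'}-\frac{s\alpha\,\tilde Q_{a'b}\tilde Q_{ab'}}{\mathcal N}.$$

Orient $A$ worldlines upward in time and $B$ worldlines downward. Read $\tilde Q$ as a map from incoming to outgoing amplitudes, and attach the node

$$\begin{pmatrix}a_{\rm new}\\ b_{\rm old}\end{pmatrix}=\begin{pmatrix}\kappa&s\alpha\\-s\alpha&\kappa\end{pmatrix}\begin{pmatrix}a_{\rm old}\\ b_{\rm new}\end{pmatrix}. \tag{S1}$$

Eliminating $a_{\rm old}$ and $b_{\rm old}$ reproduces the update above, and the eliminated linear system has determinant $\mathcal N$.

By induction, $\tilde Q$ is the scattering matrix of the network. The Born probability of a record is $2^{-Nr/2}\det(1-U_{\mathbf s})$, where $U_{\mathbf s}$ collects the node amplitudes between internal links.

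### B. Spacetime lattice

Let $\Gamma\subset\mathbb Z^3$ consist of the points whose three coordinates have equal parity. The *nodes* are the points of $\mathbb Z^3\setminus\Gamma$. A node $v$ has type $i$ if the parity of $v_i$ differs from that of the other two coordinates.

A node of type $i$ has outgoing *links* to $v\pm\mathbf e_{i-1}$ and incoming links from $v\pm\mathbf e_{i+1}$, with indices modulo 3. A link points from its tail to its head, and its position is its midpoint. Time, or height, is $h=v_1+v_2+v_3$.

This graph is the network of the code. Projection along $(1,1,1)$ maps $\mathbb Z^3$ to a triangular lattice and $\Gamma$ to its doubled sublattice. The nodes therefore project to a kagome lattice, whose sites are the bonds of a honeycomb. Paths of positive steps project to the triangles of one orientation, the $A$ sites. Paths of negative steps project to the other triangles, the $B$ sites. Finally, $h\bmod3$ takes three values on each triangle and alternates around each hexagon, which is the Kekulé schedule.

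The torus is the quotient by $\frac{2L}3(2,-1,-1)$ and $\frac{2L}3(-1,2,-1)$. Its shortest period has $\ell^1$ norm $8L/3$.

Let $U$ be the orthogonal operator on links given by Eq. (S1) with $s=1$. It is invariant under translations by $\Gamma$ and under cyclic permutation of the coordinates. These maps act transitively on the upward links and on the downward links, also on the torus.

### C. Gluing rules

We work on this graph or a quotient of it. For a finite set $F$ of *glued* links, with a diagonal matrix $\sigma$ of signs on $F$, define

$$P_F(\sigma)=2^{-|F|}\det(1-U_{FF}\sigma),$$

$$S_F=U_{F^cF^c}+U_{F^cF}\,\sigma(1-U_{FF}\sigma)^{-1}U_{FF^c}.$$

An unglued link acts as an input at its head and as an output at its tail. Whenever $P_F\neq0$, the operator $S_F$ is orthogonal, because $U$ is orthogonal and the signs preserve norms.

Since $U_{FF}\sigma$ is a real contraction, $P_F\ge0$. The determinant is affine in each sign, so averaging over a sign deletes that link. Thus $P_F$ is a probability distribution, and its marginal on any subset $F_0$ is $P_{F_0}$. Signs on sets with no common node are independent, because the determinant factorizes. This is a one-dependent determinantal process, as in Ref. [16].

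We write

$$w_F(y,x)=[S_F(y,x)^2],\qquad w_F(Y,X)=\sum_{y\in Y,\,x\in X}w_F(y,x).$$

Every row and column of $w_F$ sums to one.

**Lemma 1.** Let $Z$ be finite and disjoint from $F$, and let $X,Y$ be disjoint from $F\cup Z$. For $x\in X$ and $y\in Y$, the conditional mean of $S_{F\cup Z}(y,x)$, given the signs on $F$, is $S_F(y,x)$. Moreover:

(R1) $w_F(Y,X)\le w_{F\cup Z}(Y,X)$.

(R2) $w_{F\cup Z}(Y,X)\le w_F(Y\cup Z,X)$ and $w_{F\cup Z}(Y,X)\le w_F(Y,X\cup Z)$.

(R3) Let $F_1,F_2$ lie within disjoint node sets $V_1,V_2$, and let $J$ be a finite set of links from $V_1$ to $V_2$. For unglued links $x$ with head in $V_1$ and $y$ with tail in $V_2$,

$$w_{F_1\cup J\cup F_2}(y,x)=\sum_{f\in J}w_{F_2}(y,f)\,w_{F_1}(f,x).$$

*Proof.* Cramer's rule gives

$$\det(1-U_{FF}\sigma)\,S_F(y,x)=\sum_{\omega:x\to y}U_\omega\,\sigma_\omega\det(1-U\sigma)\big|_{F\setminus\omega}. \tag{S2}$$

The sum runs over directed paths whose intermediate links are distinct and belong to $F$. The factors $U_\omega$ and $\sigma_\omega$ are the products of amplitudes and signs along the path.

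The right side vanishes whenever $\det(1-U_{FF}\sigma)$ does. To see this, replace $\sigma$ by $\epsilon\sigma$ with $\epsilon<1$, use $|S_F(y,x)|\le1$, and let $\epsilon\to1$.

Now apply Eq. (S2) to $F\cup Z$ and average over the signs on $Z$. Paths through $Z$ drop out, and $Z$ is deleted from the remaining determinants. This proves the claim about the conditional mean, and Jensen's inequality gives (R1).

For (R2), apply (R1) to the complement of $F\cup Z\cup Y$, or of $F\cup Z\cup X$, and use the column or row sums.

In (R3), no directed cycle uses $J$. The signs on $J$ are therefore uniform and independent of each other and of the rest. The amplitude is $\sum_fS_{F_2}(y,f)\sigma_fS_{F_1}(f,x)$, and the cross terms in its square average to zero. ∎

These ensembles include the circuit. Let $F_r$ consist of all links between $r$ consecutive layers of nodes on the torus. Add independent uniform signs just below the first layer. Let $\eta_j(k)$ be the product of the signs on worldline $j$ below layer $k$.

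Multiplying both legs of worldline $j$ at layer $k$ by $\eta_j(k)$ removes the link signs. It gives the node on bond $(a,b)$ the sign $s=\eta_a(k)\eta_b(k)$. Uniform link signs produce uniform records, and the determinant is unchanged. Hence $S_{F_r}$ has the law of $\tilde Q$, up to signs of rows and columns.

In particular, $[Q_{ab}^2]=w_{F_r}(a,b)$ for a top output $a$ and a top input $b$. By transitivity, every top output $y$ satisfies

$$m(r)=1-w_{F_r}(y,\text{top inputs})=w_{F_r}(y,\text{bottom inputs}). \tag{S3}$$

### D. Symmetry

**Lemma 2.** At $t=\pi/8$, every automorphism of the directed graph preserves the law of the scattering matrices, up to signs of rows and columns. Every graph symmetry that reverses all links does the same, with $S_F$ transposed.

*Proof.* All node entries equal $\pm1/\sqrt2$. Any two real orthogonal $2\times2$ matrices with such entries differ by signs of rows and columns. The transformed operator is therefore $D_1UD_2$, with diagonal sign matrices $D_1,D_2$. On glued links these signs are absorbed by $\sigma\mapsto D_2\sigma D_1$. Transposing $U$ preserves $P_F$ and transposes $S_F$. ∎

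Each reflection $v_i\mapsto-v_i$ preserves node types, so it is an automorphism. For even $\xi_0$, the reflection

$$\vartheta:(v_1,v_2,v_3)\mapsto(v_2+\xi_0,\;v_1-\xi_0,\;v_3) \tag{S4}$$

preserves $h$, exchanges types 1 and 2, and reverses all links.

## II. Delocalization at $t=\pi/8$

### A. Shell conductance

For an integer $\ell\ge1$, let $I$ be the set of links in $[-\ell,\ell]^3$. Let $O$ be the set of links outside $[-4\ell,4\ell]^3$, and let $D$ consist of the remaining links.

**Proposition 3.** For every $\ell$, $\;g:=w_D(O,I)\ge9\times10^{-5}$.

*Proof.* Put $n=4\ell+3$ and $q=8\ell$, and make $v_2$ periodic with period $2n$.

The links at $v_3=\frac12$ point toward $v_3=0$ when $v_1$ is even, and away from it when $v_1$ is odd. Call them face inputs and face outputs. There are $n$ of them at each integer value of $v_1$.

For an interval of $v_1$, write $X[\cdot]$ and $Y[\cdot]$ for its face inputs and outputs. Write $F[\cdot]$ for its links with $-q\le v_3\le0$. Define

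$$X_0=X[-q,q],\qquad Y_0=Y[-2q,2q],\qquad F_0=F[-2q,2q].$$

Let $X_1,Y_1,F_1$ be their translates by $6q\,\mathbf e_1$. Also set

$$X=X[-q,7q],\quad X_m=X\setminus(X_0\cup X_1),\quad Y=Y[0,6q],\quad F=F[-2q,8q].$$

Then $M=|X_0|=(q+1)n$ is odd, $|X_m|=(2q-1)n$, and $|Y|=3qn$.

*Step 1: a majority at each mirror.* Let $T_-$ and $T_+$ be the blocks of $S_{F_0}$ from $X_0$ to $Y_0\setminus Y$ and to $Y_0\cap Y$. They satisfy $T_-^{\sf T}T_-+T_+^{\sf T}T_+\le1$.

Call a block *small* if its norm is at most $1/\sqrt2$ on some subspace of dimension $(M+1)/2$. At least one of $T_\pm$ is small. Otherwise both would have $(M+1)/2$ singular values above $1/\sqrt2$, and the corresponding subspaces of $\mathbb R^{X_0}$ would intersect, contradicting the inequality.

The reflection $v_1\mapsto-v_1$ exchanges the two blocks. By Lemma 2, $T_-$ is small with probability at least $1/2$. The same holds for the block of $S_{F_1}$ from $X_1$ to $Y_1\setminus Y$. The sets $F_0$ and $F_1$ have no common node, so both blocks are small with probability at least $1/4$.

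*Step 2: too many channels.* On that event, let $W_0,W_1$ be the two subspaces. The space $W_0\oplus\mathbb R^{X_m}\oplus W_1$ has dimension $3qn+1>|Y|$. It therefore contains a unit vector $\psi$ with $\Pi_YS_F\psi=0$, where $\Pi$ denotes a coordinate projection. Put

$$R=(1-\Pi_Y)\Big(S_F\Pi_X-\sum_{j=0,1}\Pi_{Y_j}S_{F_j}\Pi_{X_j}\Big).$$

Applied to $\psi$, the first term has norm 1. The sum contributes a vector of norm at most $1/\sqrt2$, since the two small blocks have disjoint outputs. Thus $\|R\psi\|\ge1-1/\sqrt2$, and

$$[\|R\|_{\rm HS}^2]\ge\tfrac14\big(1-1/\sqrt2\big)^2>0.021. \tag{S5}$$

*Step 3: comparison with the shell.* Let $R_x$ be the column of $R$ at input $x$. For $x\in X_j$, the conditional mean in Lemma 1 gives

$$[\|R_x\|^2]\le[\|S_F\delta_x-\Pi_{Y_j}S_{F_j}\delta_x\|^2]=1-w_{F_j}(Y_j,x).$$

For $x\in X_m$ we have $[\|R_x\|^2]=1-w_F(Y,x)$.

Cover $X$ by $33\times7=231$ square patches of side $2\ell$, centered at points of $2\ell\mathbb Z^2\times\{0\}$. Take one patch $\mathcal P$ and translate its center to the origin. Let $\Omega$ consist of the links in $[-4\ell,4\ell]^3$ with $v_3\le0$. This cube does not wrap around the period, so we may compute in $\mathbb Z^3$.

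For each $x\in\mathcal P$, the glued set in the bound on $R_x$ contains $\Omega$. The output set in that bound contains all face outputs in the cube. Every other output reachable through $\Omega$ lies in $O$. By (R1), $[\|R_x\|^2]\le w_\Omega(O,x)$.

Since $\mathcal P\subset I$, rules (R1) and (R2) give

$$w_\Omega(O,\mathcal P)\le w_{\Omega\cup D}(O,\mathcal P)\le w_D(O,I)=g.$$

Summing over the patches and using Eq. (S5) gives $231g>0.021$. ∎

### B. Purification: proof of Theorem 1(a)

Take $\ell=r$. Let $D'\subset D$ consist of the links outside $I$ with $\ell^1$ norm below $4r$. By (R2), the total weight $w_{D'}$ from $I$ to links of larger norm is at least $g$.

Each such output that can be reached has its tail at $\ell^1$ norm $4r$. There are $4(4r)^2+2$ integer points of this norm, and hence at most $132r^2$ outputs. One of them, $y$, satisfies

$$w_{D'}(y,I)\ge\frac{g}{132r^2}. \tag{S6}$$

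Coordinate reflections preserve $I$ and $D'$. By Lemma 2 we may assume that $y$ points from height $4r$ to height $4r+1$.

All nodes involved have norm at most $4r+1$, so the configuration embeds in the torus when $L\ge4r$. On the torus, let $D''$ consist of all links outside $I$ with $|h|<4r$. It contains $D'$. It also contains the slab $F_r$ on layers $3r+1,\dots,4r$, because $h\le3r$ on $I$. By (R1), the row sum and Eq. (S3),

$$w_{D'}(y,I)\le w_{D''}(y,I)\le1-w_{D''}(y,\text{top inputs})\le m(r). \tag{S7}$$

Equations (S6) and (S7) prove the claim. ∎

### C. Correlations: proof of Theorem 1(b)

We first obtain transport from a time slice to a plane parallel to the time axis. We then reflect it back to the slice, as in the unfolding of self-avoiding walks [17]. Put $\ell=2d$ and $\xi=v_1-v_2$.

*Step 1: transport between two walls.* Let $D'$ now consist of the links outside $I$ that satisfy the twelve inequalities $\pm v_i\pm v_j\le4\ell-1$, for $i\ne j$. By (R2), the weight from $I$ to links that violate an inequality is at least $g$.

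Reflections and cyclic permutations act transitively on these inequalities. Hence weight at least $g/12$ leaves through links from $\xi=4\ell-1$ to $\xi=4\ell$.

Among the links with $|h|<6\ell$ and $|v_3|\le4\ell$, define three sets:

- $\Omega$ consists of those with $2\ell+1\le\xi\le4\ell-1$.
- $X$ consists of those pointing from $\xi=2\ell$ to $\xi=2\ell+1$.
- $Y$ consists of those pointing from $\xi=4\ell-1$ to $\xi=4\ell$.

Unglue the links of $D'$ with $\xi<2\ell+1$ and count them as inputs, using (R2). Only inputs in $X$ can then reach $Y$. Gluing the rest of $\Omega$ and using (R1) gives $w_\Omega(Y,X)\ge g/12$.

*Step 2: selecting a time slice.* Let a subscript $k$ restrict a set to heights below $k$, and put $G_k=w_{\Omega_k}(Y_k,X_k)$. Since $G_{-6\ell}=0$ and $G_{6\ell}\ge g/12$, some integer $k$ satisfies $G_{k+1}-G_k\ge g/(144\ell)$.

Split the links of $\Omega\cup X\cup Y$ at height $k+\frac12$ into $Z_-$ and $Z_+$, according to whether the upper endpoint has $\xi\le3\ell$ or $\xi>3\ell$. Put $\Omega'=\Omega_k\cup(Z_-\cap\Omega)$. Two applications of (R2) give

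$$\begin{aligned}G_{k+1}&\le w_{\Omega'}(Y_k\cup Z_+,X_{k+1})\\&\le G_k+w_{\Omega_k}(Y_k,Z_-)+w_{\Omega'}(Z_+,X_{k+1}).\end{aligned}$$

One of the last two terms is at least $g/(288\ell)$. In each term, the upper endpoints of $Z_\pm$ touch neither the glued set nor the wall links appearing in that term. So only downward links of $Z_-$ contribute to the first, and only upward links of $Z_+$ contribute to the second.

In the second case, apply the reflection (S4) with $\xi_0=0$, which exchanges inputs and outputs. In both cases we then have an even integer $\xi_0$ and sets $F,J,Z$, within a region of diameter $O(\ell)$, such that:

- The endpoints of $F$ have $\xi<\xi_0$ and $h\le k+1$.
- $J$ consists of $O(\ell^2)$ links from $\xi=\xi_0-1$ to $\xi=\xi_0$, at heights below $k+1$.
- $Z$ consists of $O(\ell^2)$ downward links at height $k+\frac12$. Their tails have $\xi\le\xi_0-\ell$ and touch neither $F$ nor $J$.
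- $w_F(J,Z)\ge g/(288\ell)$.

*Step 3: reflection.* Let $\vartheta$ be the reflection (S4) in the plane $\xi=\xi_0$. Nodes on this plane have type 3. A link $f\in J$ arrives from $v-\mathbf e_1$, and $\vartheta f$ leaves the same node $v$ toward $v-\mathbf e_2$. The transition from $f$ to $\vartheta f$ has weight $1/2$.

Glue $F^*=F\cup J\cup\vartheta J\cup\vartheta F$. For $z,z'\in Z$, two applications of (R3), together with Lemma 2, give

$$w_{F^*}(\vartheta z',z)=\frac12\sum_{f\in J}w_F(f,z')\,w_F(f,z).$$

Summing over $z,z'$ and using the Cauchy-Schwarz inequality,

$$w_{F^*}(\vartheta Z,Z)\ge\frac{w_F(J,Z)^2}{2|J|}\ge\frac{\text{const}}{\ell^4}.$$

For each pair, glue $z$ and $\vartheta z'$ and extend both worldlines upward by one link. Their upper endpoints are distinct and touch no other glued link, so by (R3) this multiplies the weight by $1/4$.

The new links are a top input and a top output of a circuit ending at layer $k+1$. If $L$ and $r$ exceed a sufficiently large multiple of $\ell$, the whole configuration embeds in that circuit without changing distances. By (R1), each weight is a lower bound on the corresponding $[Q_{ab}^2]$.

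The two upper endpoints differ in $\xi$ by at least $2\ell$. One unit of $\xi$ is $\sqrt3/4$ lattice constants, and each node lies half a bond from its site. The two sites are thus at distance at least $\sqrt3\,\ell/2-1/\sqrt3\ge d$. Only $O(\ell^2)$ inputs occur, and all $B$ sites are equivalent. This proves Eq. (3). ∎

### D. Negativity and extensions

*Proof of Theorem 1(c).* Let $\chi=\sum_{|a-b|\ge d}Q_{ab}^2\le1$, and assume $\chi>0$. Define

$$\tilde c=\chi^{-1/2}\sum_{|a-b|\ge d}Q_{ab}\,c_a,\qquad \hat P=i\tilde c\,c_b .$$

Then $\hat P$ is Hermitian, $\hat P^2=1$, and $\langle\hat P\rangle=\sqrt\chi$.

Partial time reversal multiplies each Majorana operator of the first region by $i$ [12]. The transformed state $\rho^R$ therefore has $\mathrm{Tr}\rho^R=1$ and $\mathrm{Tr}(\rho^R\hat P)=i\sqrt\chi$. Testing it against the unitary $(1-i\sqrt\chi\hat P)/\sqrt{1+\chi}$ gives

$$\mathcal E=\ln\|\rho^R\|_1\ge\tfrac12\ln(1+\chi)\ge\tfrac{\ln2}{2}\,\chi .$$

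Averaging and using Eq. (3) completes the proof. ∎

*Physical qubits.* Starting from the maximally mixed qubit state, the conditional state is block diagonal in the fluxes. Each block has a fixed fermion parity. Revealing the fluxes cannot increase the mean entropy.

In the Gaussian ensemble, revealing the parity lowers the mean entropy by at most $\ln2$. Both parities give the same mean, since conjugation by one $c_j$ exchanges them and only relabels outcomes. The mean qubit entropy is therefore at least $[S_c]-\ln2$.

*Random strengths.* Let the strengths in $[0,\pi/4]$ be known to the observer, independent, and identically distributed with symmetry under $t\mapsto\pi/4-t$. Include them in all averages.

A coordinate reflection acts at each node either trivially or by exchanging $\kappa$ and $\alpha$. Real orthogonal $2\times2$ matrices with equal absolute entries still differ only by signs of rows and columns. Lemma 2 thus remains valid. Node-disjoint sets remain independent, and $[\kappa^2]=[\alpha^2]=1/2$. The proof of Theorem 1 applies unchanged.

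## III. Strong measurements and the transition

### A. Proof of Theorem 2

We use a self-avoiding path expansion of the kind familiar from Anderson localization [18]. Each determinant on the right of Eq. (S2) is nonnegative and has uniform average 1. Therefore

$$[\,|S_F(y,x)|\,]\le\sum_{\omega:x\to y}|U_\omega| .$$

A run of reflections circles one plaquette and returns to its initial link after six steps. A path between boundary links of $F_r$ repeats no link, so each run contains at most five reflections.

From a given input there are at most $6^{j+1}$ paths with $j$ transmissions, each of amplitude at most $\kappa^j$. Paths with at least $j_0$ transmissions thus contribute at most $6\lambda^{j_0}/(1-\lambda)$.

Crossing $r$ layers requires $j\ge r$. A plaquette has diameter below 2, so reaching distance $d$ requires $j+1\ge d/2$. Since $S_F(y,x)^2\le|S_F(y,x)|$, the first two claims follow. The spatial bound holds for all entries of $\tilde Q$, with each reference fermion placed at its own site.

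For the area law, we use two facts from Ref. [12]. Fermionic negativity does not increase under a local partial trace, and for a pure state it equals the Rényi-$\frac12$ entanglement entropy.

Apply these to the purified Gaussian state. Let $\nu_i$ be the singular values of the block of its Majorana covariance matrix that crosses the cut. Then

$$\mathcal E\le\frac12\sum_i\ln(1+\nu_i)\le\frac12\sum_i\nu_i\le\frac12\sum_{\text{pairs across the cut}}|\tilde Q_{yx}| .$$

The spatial bound makes the average of the last sum $O(L)$, uniformly in $r$. ∎

### B. Proof of the Corollary

Join two slabs by gluing only the upward links between them. Rules (R3) and (R1), with Eq. (S3), give

$$m(r_1+r_2)\ge m(r_1)\,m(r_2).$$

By Fekete's lemma, the limit defining $\Delta_L$ exists and equals $\inf_r\,(-r^{-1}\ln m(r))$. Taking $r=\lfloor L/4\rfloor$ in Theorem 1(a) gives $\Delta_L(\pi/8)=O(L^{-1}\ln L)$.

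Equation (S7) holds for every $t$ and all $L\ge4r$, and its left side is independent of $L$. That side is also continuous in $t$. Indeed, by Eq. (S2), each term $P_FS_F(y,x)^2$ is continuous where $P_F>0$, and it is bounded by $P_F$ near a zero. With Eq. (S6), this gives

$$\limsup_{t\to\pi/8}\Delta(t)\le\frac1r\ln\frac{132r^2}{9\times10^{-5}}$$

for every $r$. Hence $\Delta(t)\to0$ as $t\to\pi/8$.

Theorem 2 gives $\Delta(t)\ge-\ln\lambda$ for $\lambda<1$, and the bounds on $t_c$ follow. ∎
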